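\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}

\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\po}{\mathcal{P}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\alg}[1]{\textnormal{\textsc{#1}}}

\begin{document}
\title{Sorting Posets in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To sort a poset is to recover an unknown partial order by comparing its elements two at a time. Daskalakis, Karp, Mossel, Riesenfeld and Verbin showed that $\Theta(n(w+\log n))$ comparisons are necessary and sufficient for a poset with $n$ elements and width $w$. Their query-optimal algorithm is not known to run in polynomial time. Their efficient algorithm makes $O(wn\log\frac nw)$ queries and takes $O(w^2n\log\frac nw)$ time, and they asked for the true total complexity of the problem.

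We answer this question for randomized algorithms. We give a Las Vegas algorithm whose expected total complexity, with every operation counted, is $O(n(w+\log n))$. This is optimal for all $w<n$. The algorithm makes $n\log_2 n+O(wn)$ queries in expectation, which also lowers the coefficient of $n\log_2 n$ from $2$ to the optimal value $1$. We further give a deterministic polynomial-time algorithm that makes at most $n\log_2 n+20wn$ queries. Neither algorithm needs to know $w$. As consequences we obtain faster algorithms for computing heights and for $k$-selection.

It remains open whether the optimal total complexity can be attained deterministically, and whether it can be attained with an output that supports look-ups in constant time. Ours take time $O(\log\log n)$.
\end{abstract}

\section{Introduction}

For totally ordered sets, it makes little difference whether we count the comparisons made by a sorting algorithm or all of its operations. Mergesort is optimal under both measures. The situation has been less satisfactory for partially ordered sets, in which a comparison may also report that two elements are incomparable. Such sets arise when candidates are ranked by several criteria, or when a network has to be reconstructed from reachability tests.

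Following Daskalakis, Karp, Mossel, Riesenfeld and Verbin~\cite{DKMRV}, we call the number of comparisons the \emph{query complexity} and the number of all operations the \emph{total complexity}. They determined the query complexity of sorting a poset of given width up to a constant factor. However, their algorithm chooses its queries by counting the posets that are consistent with the answers so far, and no efficient way of doing this is known. They named the total complexity of sorting as a principal open problem. In this paper we show that, with randomization, the two complexities agree up to a constant factor.

\subsection{Definitions}

Let $\po=(P,\succ)$ be a poset with $n\ge2$ elements. We say that $x$ \emph{dominates} $y$ if $x\succ y$, and we write $y\preceq x$ if $x\succ y$ or $x=y$. A \emph{chain} is a set of pairwise comparable elements, and an \emph{anti-chain} is a set of pairwise incomparable ones. The \emph{width} $w$ is the largest size of an anti-chain. The \emph{height} of $x$ is the largest size of a chain of elements dominated by $x$. A \emph{linear extension} is a listing of the elements in which $y$ comes before $x$ whenever $y\prec x$. The \emph{dual} poset is obtained by reversing every relation. It has the same width, and its linear extensions are the reversals of those of $\po$.

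A \emph{query} returns the relation between two given elements. To \emph{sort} $\po$ is to produce a representation from which the relation between any two elements can be looked up without further queries. We use a unit-cost RAM with words of $O(\log n)$ bits, on which a query and the choice of a random integer each take one step. Our randomized algorithms are \emph{Las Vegas}: the output is always correct, and expectations are over the algorithm's own choices, for a worst-case input. Logarithms are to base $2$.

For $A\subseteq P$ and $x\in P$, let
\[
D_A(x)=\{a\in A: a\preceq x\},\qquad U_A(x)=\{a\in A: a\succeq x\}.
\]
We adjoin an artificial element $\bot$ below all of $P$, so that $D_A(\bot)=\emptyset$ and $U_A(\bot)=A$.

By Dilworth's Theorem, every $A\subseteq P$ can be partitioned into at most $w$ chains. For the purposes of analysis we fix one such partition for each $A$. Let $p_A(a)$ be the element just below $a$ in its chain, or $\bot$ if there is none. For any function $\varphi:A\cup\{\bot\}\to[0,M]$, summing along each chain gives
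\begin{equation}\label{eq:tele}
\Big|\sum_{a\in A}\big(\varphi(a)-\varphi(p_A(a))\big)\Big|\le wM .
\end{equation}

\subsection{Sorting and earlier work}

The problem was introduced by Faigle and Tur\'an~\cite{FT}, who sort with $O(wn\log\frac nw)$ queries. The closest work to ours is~\cite{DKMRV}, which contains two sorting algorithms. The first, \alg{EntropySort}, makes $2n\log n+O(wn)$ queries. The second, \alg{Poset-Mergesort}, makes $O(wn\log\frac nw)$ queries and has total complexity $O(w^2n\log\frac nw)$. Both produce a table called \alg{ChainMerge}, which is built on a partition into $w$ chains and records, for each element and each chain, the largest member of the chain that the element dominates. The same paper computes a linear extension in expected time $O(n(w+\log n))$ by a ternary version of Quicksort.

Later work has mostly concerned other versions of the problem. Roychoudhury and Yadav~\cite{RY} sort posets that are trees. Jiang, Wang, Zhang and Zhang~\cite{JWZZ} allow only certain pairs to be queried. Like us they first find a linear extension and then recover the poset, but their bounds are for queries and carry polylogarithmic factors. Fan, Zou, Gao and Wang~\cite{FZGW} determine the leading constant for finding the minimal elements. In sorting under partial information~\cite{KK,HHIRTT}, the poset is known and a total order extending it is sought, which is a different problem.

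There are now much faster algorithms for decomposing an explicitly given acyclic graph into chains~\cite{CCMRT,Caceres}. They can speed up the merge step of \alg{Poset-Mergesort}, but they do not reduce its number of queries. To our knowledge, no polynomial-time algorithm, deterministic or randomized, was known to achieve $O(n(w+\log n))$ queries for general $w$.

\subsection{Techniques}

The efficient algorithms above maintain a chain decomposition, and in \alg{Poset-Mergesort} this is the most expensive step. Our main algorithm never computes one. It relies only on a consequence of~\eqref{eq:tele}: a typical element differs from its chain predecessor in its relations to only $O(w)$ other elements.

Think of the order as a $0/1$ matrix. We arrange the rows in a tree in which neighbors are similar. Given such a tree, we can obtain each column from a similar earlier column at a cost proportional to the number of differences involved. The difficulty is that a good tree depends on the matrix we are trying to learn. We choose the tree using a random half of the columns. The information needed about these columns is an instance of the same problem in the dual poset, with rows and columns exchanged. The resulting recursion halves the two sides in turn, and its costs form a geometric series.

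Several ingredients have precedents. Representing a partial order by intervals in a spanning tree, and choosing each parent greedily to keep the intervals few, are due to Agrawal, Borgida and Jagadish~\cite{ABJ}. Our trees are also analogues of Welzl's spanning trees with low crossing number~\cite{Welzl}, and Dreier and Kuske~\cite{DK} use random sampling to compute such structures quickly for explicitly given graphs. In our setting the matrix is hidden, and we can afford to read only $O(wn)$ of its entries.

Our deterministic algorithm keeps the outer structure of \alg{EntropySort}, namely insertion by weighted binary searches. We replace the counts of posets by weights that are easy to compute. Each element already inserted acts as an expert who predicts that the new element will resemble it, and the experts are combined multiplicatively, in the manner of Littlestone and Warmuth~\cite{LW}.

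\subsection{Main Results and Paper Outline}

Section~\ref{sec:frontier} describes our representation of a poset. In Sections~\ref{sec:random} and~\ref{sec:det} we prove the two main theorems. In both, the algorithm is given no information about $w$.

\begin{theorem}\label{thm:main}
There is a Las Vegas algorithm that sorts any poset of width $w$ on $n$ elements with expected total complexity $O(n(w+\log n))$ and expected query complexity $n\log n+O(wn)$. Its output occupies $O(wn)$ words and gives the relation between any two elements in time $O(\log\log n)$.
\end{theorem}

\begin{theorem}\label{thm:det}
There is a deterministic algorithm, running in time polynomial in $n$, that sorts any poset of width $w$ on $n$ elements with at most $\log n!+20wn$ queries. It outputs the full table of relations and a minimum chain decomposition.
\end{theorem}

The lower bound in Section~\ref{sec:lower} shows that the total complexity in Theorem~\ref{thm:main} is optimal. Together with the theorems, it also shows that the query complexity of sorting, deterministic or Las Vegas, is $n\log n+\Theta(wn)$ whenever $w<n$ exceeds an absolute constant. We have not optimized the coefficient of $wn$; the value $20$ is larger than the value $8$ stated for \alg{EntropySort}.

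Section~\ref{sec:ext} supplies the linear extension with which the main algorithm begins. It also gives applications to heights and $k$-selection, and shows how to convert our output to \alg{ChainMerge}, with its constant-time look-ups, at some additional cost in time but none in queries.

\section{Representing a poset: the \alg{Frontier} data structure}\label{sec:frontier}

\begin{definition}
A \emph{support tree} on $A\subseteq P$ is a map $\pi:A\to A\cup\{\bot\}$ with $\pi(a)\prec a$ for every $a\in A$. We view it as a tree with root $\bot$ in which $\pi(a)$ is the parent of $a$. The \emph{frontier} of $x\in P\cup\{\bot\}$ is
\[
F(x)=\{a\in A:\ \pi(a)\preceq x,\ a\not\preceq x\}.
\]
The \emph{cost} of $\pi$ on a set $B\subseteq P$ is $\cost(\pi,B)=\sum_{b\in B}|F(b)|$.
\end{definition}

Note that $F(\bot)$ is the set of children of the root. An element $a$ belongs to $F(b)$ exactly when $b\in U_B(\pi(a))\setminus U_B(a)$, and $U_B(a)\subseteq U_B(\pi(a))$. Hence
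\begin{equation}\label{eq:cost}
\cost(\pi,B)=\sum_{a\in A}\big(|U_B(\pi(a))|-|U_B(a)|\big).
\end{equation}

The \alg{Frontier} data structure consists of a support tree on $P$ and the frontiers of all elements. It is a form of the interval labeling of~\cite{ABJ}.

\begin{claim}\label{clm:frontier}
Suppose we are given a support tree $\pi$ on $P$ and the lists $F(x)$ for all $x\in P$. In expected time $O(n+\cost(\pi,P))$, and with no queries, we can build a structure of $O(n+\cost(\pi,P))$ words that returns the relation between any two elements in time $O(\log\log n)$.
\end{claim}

\begin{proof}
The path from the root to $a$ is increasing in $\po$, so its members that are $\preceq x$ form an initial segment. If $a\preceq x$, the path contains no element of $F(x)$. Otherwise it contains exactly one, the first element after that segment. Thus $P\setminus D_P(x)$ is the disjoint union of the subtrees rooted at the elements of $F(x)$.

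Number the tree in preorder, so that each subtree is an interval. One bucket sort puts all the lists $F(x)$ in increasing order. Deciding whether $a\preceq x$ is now a predecessor search among the left endpoints of $|F(x)|$ disjoint intervals, and two such tests determine the relation between $a$ and $x$.

Binary search would take time $O(\log n)$. For the stated bound we store each list in Willard's structure~\cite{Willard}, with perfect hashing~\cite{FKS}. For $k$ sorted keys from $\{1,\dots,n\}$, it uses $O(k+1)$ words, is built in expected time $O(k+1)$, and answers predecessor queries in time $O(\log\log n)$.
\end{proof}

\section{The sorting problem}

\subsection{An algorithm with optimal total complexity}\label{sec:random}

In this section we show that a linear extension is all that is needed to sort in expected time $O(wn)$. We say that a directed graph on $P$ \emph{generates} $\po$ if, for distinct $a$ and $b$, it has a path from $a$ to $b$ exactly when $a\prec b$.

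\begin{theorem}\label{thm:fromext}
Given a linear extension of $\po$, algorithm \alg{FrontierSort} has expected total complexity $O(wn)$. It returns a support tree $\pi$ on $P$ with $\cost(\pi,P)\le wn$, the frontiers of all elements, and a graph with $O(wn)$ arcs that generates $\po$.
\end{theorem}

Theorem~\ref{thm:ext} below finds a linear extension with $n\log n+O(wn)$ expected queries and $O(n(w+\log n))$ expected time. Theorem~\ref{thm:main} follows by combining it with Theorem~\ref{thm:fromext} and Claim~\ref{clm:frontier}.

\subsubsection{Algorithm \alg{FrontierSort}}

Every set passed to a procedure is listed in the order of the given linear extension, or in the reverse order if the procedure is run on the dual poset. Taking a random subset preserves this property. The algorithm uses two deterministic subroutines. We state their guarantees here and prove them in Sections~\ref{sec:best} and~\ref{sec:sweep}.

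For $a\in A$, let $Y_A(a)$ be the set of maximal elements of $\{y\in A\cup\{\bot\}:y\prec a\}$. This set is either $\{\bot\}$ or a nonempty anti-chain of $A$, so $1\le|Y_A(a)|\le w$.

\begin{lemma}\label{lem:best}
Let $A,B\subseteq P$. Given $A$ and the numbers $u(a)=|U_B(a)|$ for $a\in A$, procedure $\alg{BestTree}(A,u)$ returns a support tree $\pi$ on $A$ in time $O(w|A|+|B|+1)$. For each $a$, the parent $\pi(a)$ belongs to $Y_A(a)$ and minimizes $|U_B(y)|$ over all $y\in A\cup\{\bot\}$ with $y\prec a$. Moreover, $\cost(\pi,B)\le w|B|$.
\end{lemma}

\begin{lemma}\label{lem:sweep}
Given $A,B\subseteq P$ and a support tree $\pi$ on $A$, procedure $\alg{Sweep}(A,\pi,B)$ runs in time
\[
O\big(w|A|+w|B|+\cost(\pi,B)+1\big).
\]
For every $b\in B$ it returns the number $|D_A(b)|$, the list $F(b)$, an element $y_b\in B\cup\{\bot\}$ with $y_b\prec b$, and the list $D_A(b)\setminus D_A(y_b)$.
\end{lemma}

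The first procedure turns counts into a tree, and the second turns a tree into counts. Procedure \alg{Count}, shown in Figure~\ref{fig:main}, alternates between them. We write $\alg{Count}^*$ for the same procedure run on the dual poset. Thus $\alg{Count}^*(B',A)$ returns $|U_{B'}(a)|$ for all $a\in A$, and its own recursive call is to $\alg{Count}$.

\begin{figure}[ht]\centering
\fbox{\begin{minipage}{5.9in}
{\bf Algorithm} $\alg{FrontierSort}(\po)$\\
{\bf input:} a query oracle for $\po$ and a linear extension of $\po$\\
{\bf output:} a support tree on $P$ and the frontiers of all elements
\begin{enumerate}\setlength{\itemsep}{0pt}
\item $u:=\alg{Count}^*(P,P)$; \quad /* $u(a)=|U_P(a)|$ */
\item $\pi:=\alg{BestTree}(P,u)$;
\item {\bf return} $\pi$ and the output of $\alg{Sweep}(P,\pi,P)$.
\end{enumerate}
{\bf Procedure} $\alg{Count}(A,B)$\\
{\bf output:} the numbers $|D_A(b)|$ for all $b\in B$
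\begin{enumerate}\setlength{\itemsep}{0pt}
\item {\bf if} $A$ or $B$ is empty, {\bf return} $0$ for every $b\in B$;
\item form $B'$ by keeping each element of $B$ independently with probability $1/2$;
\item $u:=\alg{Count}^*(B',A)$; \quad /* $u(a)=|U_{B'}(a)|$ */
\item $\pi:=\alg{BestTree}(A,u)$;
\item {\bf return} the numbers $|D_A(b)|$ computed by $\alg{Sweep}(A,\pi,B)$.
\end{enumerate}
\end{minipage}}
\caption{Pseudo-code for \alg{FrontierSort}.}\label{fig:main}
\end{figure}

The tree built in Step 4 of \alg{Count} is the best one for $B'$, but it is used on all of $B$. The next lemma shows that little is lost. Each element has at most $w$ possible parents, so the sampling error depends on $w$ and not on $n$.

\begin{lemma}\label{lem:sample}
Fix $A,B\subseteq P$. Let $B'$ contain each element of $B$ independently with probability $1/2$, and let $\pi$ be the tree that \alg{BestTree} builds from the numbers $|U_{B'}(a)|$. Then
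\[
\E[\cost(\pi,B)]\le \tfrac54\,w|B|+\tfrac52\,|A|\log w .
\]
\end{lemma}

\begin{proof}
Fix $a\in A$. For $y\prec a$, put
\[
m(y)=|U_B(y)\setminus U_B(a)|,\qquad m'(y)=|U_{B'}(y)\setminus U_{B'}(a)|.
\]
For fixed $y$, the variable $m'(y)$ is binomial with parameters $m(y)$ and $1/2$. Hence $\E[2^{-m'(y)}]=(3/4)^{m(y)}$. The set $Y_A(a)$ does not depend on $B'$ and always contains $\pi(a)$, so
\[
\E\Big[(4/3)^{m(\pi(a))}\,2^{-m'(\pi(a))}\Big]\le\sum_{y\in Y_A(a)}(4/3)^{m(y)}\,\E\big[2^{-m'(y)}\big]\le w .
\]
Taking logarithms and applying Jensen's inequality, we obtain
\[
\log(4/3)\,\E[m(\pi(a))]\le \E[m'(\pi(a))]+\log w .
\]
By Lemma~\ref{lem:best}, $m'(\pi(a))\le m'(p_A(a))$, and the right side has expectation $m(p_A(a))/2$. Since $\log(4/3)>2/5$,
\[
\E[m(\pi(a))]\le\tfrac54\,m(p_A(a))+\tfrac52\log w .
\]
Now sum over $a\in A$. The left side becomes $\E[\cost(\pi,B)]$ by~\eqref{eq:cost}. Applying~\eqref{eq:tele} with $\varphi=|U_B(\cdot)|$ gives $\sum_a m(p_A(a))\le w|B|$.
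\end{proof}

\begin{lemma}\label{lem:count}
$\alg{Count}(A,B)$ returns the correct numbers in expected time $O(w(|A|+|B|)+1)$. The same holds for $\alg{Count}^*$.
\end{lemma}

\begin{proof}
Let $(A_k,B_k)$ be the arguments of the call at depth $k\ge0$, and let $\Phi_k=4|A_k|+3|B_k|$. Put $\Phi_k=0$ if the recursion stops before depth $k$. If there is a call at depth $k+1$, then $A_{k+1}$ is a random half of $B_k$ and $B_{k+1}=A_k$. Therefore
\[
\E[\Phi_{k+1}\mid A_k,B_k]\le 2|B_k|+3|A_k|\le\tfrac34\Phi_k ,
\]
and so $\sum_k\E[\Phi_k]\le4\Phi_0$. In particular, the recursion ends with probability $1$. Correctness follows by induction from the deepest call, using Lemmas~\ref{lem:best} and~\ref{lem:sweep}.

Because Step 3 returns exact counts, the tree in Step 4 is determined by the lists $A_k$ and $B'_k$. It does not depend on the random choices made at greater depth. We may therefore apply Lemma~\ref{lem:sample} conditionally on $(A_k,B_k)$, in $\po$ or in its dual. By Lemmas~\ref{lem:best} and~\ref{lem:sweep}, the conditional expected time spent at depth $k$, excluding the recursive call, is $O(w\Phi_k)$. The last call takes time $O(\Phi_k+1)$. Summing over $k$ proves the lemma.
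\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fromext}]
Step 1 of \alg{FrontierSort} takes expected time $O(wn)$ by Lemma~\ref{lem:count}. By Lemma~\ref{lem:best}, Step 2 takes time $O(wn)$ and yields $\cost(\pi,P)\le wn$. By Lemma~\ref{lem:sweep}, Step 3 then takes time $O(wn)$, which also bounds the size of its output.

To form the generating graph, add for each $b$ an arc from $y_b$ to $b$, unless $y_b=\bot$. Also add an arc to $b$ from every other element of $D_P(b)\setminus D_P(y_b)$. There are $O(wn)$ arcs, and each is a true relation. If $a\prec b$, then either $(a,b)$ is an arc or $a\preceq y_b$. Induction on the position of $b$ in the linear extension shows that there is a path from $a$ to $b$.
\end{proof}

\subsubsection{The \alg{BestTree} procedure}\label{sec:best}

The procedure sorts $A$ by non-increasing $u$, using a stable counting sort, and places $\bot$ at position $0$ of the resulting list. For each $a$, it scans the list backwards from $a$ and takes as $\pi(a)$ the first element it meets that is dominated by $a$.

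\begin{proof}[Proof of Lemma~\ref{lem:best}]
The counting sort takes time $O(|A|+|B|+1)$. Set $u(\bot)=|B|$. If $y\prec a$ then $u(y)\ge u(a)$, and ties are left in the order of a linear extension. So the sorted list is again a linear extension, and $\pi(a)$ is the last element of the list that is dominated by $a$. It follows that $\pi(a)$ has the smallest value of $u$ among such elements. It is also maximal among them, since any $y$ with $\pi(a)\prec y\prec a$ would come later in the list.

Let $\pos$ denote position in the sorted list. The scan for $a$ stops at or before $p_A(a)$, and so takes at most $\pos(a)-\pos(p_A(a))$ steps. By~\eqref{eq:tele}, all the scans together take at most $w|A|$ steps. Finally, \eqref{eq:cost} and~\eqref{eq:tele} give
\[
\cost(\pi,B)\le\sum_{a\in A}\big(u(p_A(a))-u(a)\big)\le w|B| .\qedhere
\]
\end{proof}

\subsubsection{The \alg{Sweep} procedure}\label{sec:sweep}

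Write $d(x)=|D_A(x)|$. The procedure handles the elements $b_1,\dots,b_m$ of $B$ in the order of the linear extension. To handle $b$, it starts at the frontier of an earlier element $y\prec b$ and moves through the tree until it reaches the frontier of $b$. The predecessor $p_B(b)$ would be a good choice for $y$, but we do not know which element it is. We therefore search for a starting point under a budget that is doubled until it suffices. The pseudo-code is in Figure~\ref{fig:sweep}.

\begin{figure}[ht]\centering
\fbox{\begin{minipage}{5.9in}
{\bf Procedure} $\alg{Sweep}(A,\pi,B)$
\begin{enumerate}\setlength{\itemsep}{0pt}
\item build the lists of children in $\pi$; set $d(\bot):=0$ and $F(\bot):=$ the children of $\bot$;
\item {\bf for} $i=1,\dots,m$, and {\bf for} $r=1,2,4,\dots$ until $b_i$ is finished:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item query $b_i$ against each $b_j$ with $\max(1,i-r)\le j<i$;
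\item among $\bot$ and those of these $b_j$ that $b_i$ dominates, choose $y$ with $d(y)$ largest;
\item run $\alg{Climb}(y,b_i)$, abandoning it if it attempts more than $r$ visits;
\item {\bf if} it ended and returned $(\Delta,F)$, then $b_i$ is finished: record $y_{b_i}:=y$, the list $\Delta$, $F(b_i):=F$ and $d(b_i):=d(y)+|\Delta|$.
\end{enumerate}
\end{enumerate}
{\bf Procedure} $\alg{Climb}(y,b)$\\
Start with empty lists $\Delta$ and $F$, visit each $a\in F(y)$ in turn, and {\bf return} $(\Delta,F)$.\\[2pt]
To \emph{visit} $a$: {\bf if} $a\preceq b$, append $a$ to $\Delta$ and visit each child of $a$ in turn;\\
\phantom{To \emph{visit} $a$:} {\bf else} append $a$ to $F$.
\end{minipage}}
\caption{Pseudo-code for \alg{Sweep}.}\label{fig:sweep}
\end{figure}

\begin{claim}\label{clm:climb}
If $y\prec b$, then $\alg{Climb}(y,b)$ returns $\Delta=D_A(b)\setminus D_A(y)$ and $F=F(b)$, after exactly $d(b)-d(y)+|F(b)|$ visits.
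\end{claim}

\begin{proof}
We show that the visited elements are those of
\[
V=\{a\in A:\ a\not\preceq y,\ \pi(a)\preceq b\}.
\]
We have $F(y)\subseteq V$. If $a\in V$ and $a\preceq b$, then the children of $a$ are in $V$. So only elements of $V$ are visited.

For the converse we use induction on the depth of $a\in V$ in the tree. If $\pi(a)\preceq y$, then $a\in F(y)$. Otherwise $\pi(a)\in V$, so $\pi(a)$ is visited. It passes the test $\pi(a)\preceq b$, and hence $a$ is visited. The two cases exclude each other, so no element is visited twice.

The elements of $V$ that are $\preceq b$ form $D_A(b)\setminus D_A(y)$, and the others form $F(b)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
Correctness follows from Claim~\ref{clm:climb} by induction on $i$. Step 1 takes time $O(|A|+1)$. A visit uses at most one query. The list $F(y)$ and the lists of children are traversed in place, without being copied, so a round with budget $r$ takes time $O(r)$ even if it is abandoned.

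Put $\pos(b_i)=i$ and $\pos(\bot)=0$. For $b\in B$, write $p=p_B(b)$ and define
\[
T(b)=\big(\pos(b)-\pos(p)\big)+\big(d(b)-d(p)\big)+|F(b)| .
\]
The first term is at least $1$ and the other two are nonnegative. In a round with $r\ge T(b)$, the element $p$ is one of the candidates in Step 2(b), and so $d(y)\ge d(p)$. By Claim~\ref{clm:climb}, the climb then needs at most $d(b)-d(p)+|F(b)|\le r$ visits, and $b$ is finished. Hence the last budget used for $b$ is less than $2T(b)$, and all the rounds for $b$ take time $O(T(b))$.

Applying~\eqref{eq:tele} on $B$ to the functions $\pos$ and $d$ gives
\[
\sum_{b\in B}T(b)\le w|B|+w|A|+\cost(\pi,B).\qedhere
\]
\end{proof}

\subsection{A deterministic polynomial-time algorithm}\label{sec:det}

We now prove Theorem~\ref{thm:det}. Algorithm \alg{MixtureSort} inserts the elements in an arbitrary order $x_1,\dots,x_n$. When $x=x_{t+1}$ is to be inserted, all relations within $P_t=\{x_1,\dots,x_t\}$ are known. We can therefore compute a minimum chain decomposition $C_1,\dots,C_q$ of $P_t$, where $q\le w$, by bipartite matching~\cite{Fulkerson} and without queries.

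The \emph{profile} of $z\in P$ is the vector $v(z)\in\mathbb Z^{2q}$ given by
\[
v_{2j-1}(z)=|D_{C_j}(z)|,\qquad v_{2j}(z)=|U_{C_j}(z)|\qquad(1\le j\le q).
\]
The profiles of the elements of $P_t$ are known, and the profile of $x$ determines all its relations to $P_t$. A question of the form ``is $v_i(x)\ge k$?'' is answered by one query, against the $k$th smallest or $k$th largest element of the corresponding chain. We find each coordinate by the following weighted search, which is due to Gilbert and Moore~\cite{GM}.

\begin{lemma}\label{lem:gm}
Let $\omega_0,\dots,\omega_\ell$ be positive integers with sum $\Omega$. An unknown index $k^*\in\{0,\dots,\ell\}$ can be found in polynomial time with at most $\log(\Omega/\omega_{k^*})+2$ questions of the form ``is $k^*\ge k$?''.
\end{lemma}

\begin{proof}
The points $\mu_k=(\omega_0+\dots+\omega_{k-1}+\omega_k/2)/\Omega$ increase with $k$, so one question decides whether $\mu_{k^*}$ is at least a given number. Bisect $[0,1)$ repeatedly, keeping the half that contains $\mu_{k^*}$, until only one point remains. Every other point is at distance more than $\omega_{k^*}/(2\Omega)$ from $\mu_{k^*}$, so $\lceil\log(2\Omega/\omega_{k^*})\rceil$ bisections suffice.
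\end{proof}

For an integer $s$, let $g(s)=\lceil n^2/(1+|s|)^2\rceil$. The sum of $g$ over any $n$ distinct integers is at most
\begin{equation}\label{eq:g}
(\pi^2/3-1)\,n^2+n\le 3n^2,
\end{equation}
where $\pi$ here is the usual constant. The insertion step is shown in Figure~\ref{fig:mix}.

\begin{figure}[ht]\centering
\fbox{\begin{minipage}{5.9in}
{\bf Insertion step of} \alg{MixtureSort}\\
{\bf input:} all relations within $P_t$, and a new element $x$\\
{\bf output:} the relations between $x$ and $P_t$
\begin{enumerate}\setlength{\itemsep}{0pt}
\item compute a minimum chain decomposition $C_1,\dots,C_q$ of $P_t$, and $v(y)$ for all $y\in P_t$;
\item set $W_y:=1$ for all $y\in P_t$;
\item {\bf for} $i=1,\dots,2q$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item set $\omega_k:=\sum_{y\in P_t}W_y\,g(k-v_i(y))$ for $k=0,\dots,|C_{\lceil i/2\rceil}|$;
\item find $v_i(x)$ by the search of Lemma~\ref{lem:gm} with these weights;
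\item set $W_y:=W_y\,g(v_i(x)-v_i(y))$ for all $y\in P_t$;
\end{enumerate}
\item read off the relations of $x$ from $v(x)$.
\end{enumerate}
\end{minipage}}
\caption{Pseudo-code for one insertion of \alg{MixtureSort}.}\label{fig:mix}
\end{figure}

The cost of an insertion is governed by the distance from the new profile to the nearest known one. Define
\[
\rho_t=\min_{y\in P_t}\|v(x_{t+1})-v(y)\|_1 ,
\]
where profiles refer to the decomposition of $P_t$.

\begin{lemma}\label{lem:insert}
Inserting $x_{t+1}$ takes at most $\log t+8w+4w\log\big(1+\frac{\rho_t}{2w}\big)$ queries.
\end{lemma}

\begin{proof}
Let $Z_i$ be the value of $\sum_yW_y$ after round $i$, so that $Z_0=t$. In round $i$ there are at most $t+1\le n$ values of $k$, so~\eqref{eq:g} gives $\sum_k\omega_k\le3n^2Z_{i-1}$. The weight of the correct value is exactly $Z_i$. By Lemma~\ref{lem:gm}, the round takes at most $2+\log(3n^2Z_{i-1}/Z_i)$ queries.

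Let $y$ attain the minimum in $\rho_t$, and put $s_i=|v_i(x_{t+1})-v_i(y)|$. The final weight of $y$ alone shows that $Z_{2q}\ge\prod_i n^2/(1+s_i)^2$. Summing over the rounds, the number of queries is at most
\[
4q+2q\log(3n^2)+\log\frac{t}{Z_{2q}}\ \le\ \log t+2q(2+\log3)+2\sum_{i=1}^{2q}\log(1+s_i).
\]
The middle term is at most $8w$. Pad the last sum with zeros to $2w$ terms. By concavity, that sum is at most $2w\log(1+\rho_t/(2w))$.
\end{proof}

A single $\rho_t$ may be large, but this cannot happen often, whatever the order of insertion.

\begin{lemma}\label{lem:pack}
For every $r>0$, at most $4wn/r$ indices $t$ satisfy $\rho_t>r$.
\end{lemma}

\begin{proof}
We always have $\rho_t\le2t<2n$, so we may assume $r<2n$. Let $f(z)=|D_P(z)|-|U_P(z)|$, which lies between $-n$ and $n$. If $y\prec z$, then for profiles with respect to any $P_t$,
\[
\|v(z)-v(y)\|_1=|D_{P_t}(z)\setminus D_{P_t}(y)|+|U_{P_t}(y)\setminus U_{P_t}(z)|\le f(z)-f(y).
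\]
Call $x_{t+1}$ \emph{far} if $\rho_t>r$. If two far elements are comparable, their values of $f$ differ by more than $r$, because the one inserted first is a candidate in the minimum for the other. A chain therefore contains at most $1+2n/r\le4n/r$ far elements, and $P$ is a union of $w$ chains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The searches find each profile exactly, so the algorithm is correct. All weights are integers of $O(w\log n)$ bits, so it runs in time polynomial in $n$. One more matching computation gives the final chain decomposition.

By Lemma~\ref{lem:pack}, at most $\min(n,2n/s)$ indices $t$ have $\rho_t/(2w)>s$. Hence
\[
\sum_{t=1}^{n-1}\ln\Big(1+\frac{\rho_t}{2w}\Big)\le\int_0^\infty\frac{\min(n,2n/s)}{1+s}\,ds
= n\ln3+2n\ln\tfrac32=n\ln\tfrac{27}{4}.
\]
Since $\log\frac{27}4<3$, summing the bound of Lemma~\ref{lem:insert} over $t$ gives at most $\log n!+8wn+12wn$ queries.
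\end{proof}

\subsection{A lower bound}\label{sec:lower}

The order of magnitude $\Omega(n(w+\log n))$ is known from~\cite{DKMRV}. We include a short proof of a version in which the two terms add, and which holds for Las Vegas algorithms. It adapts the argument that~\cite{DKMRV} uses for selection, on the same distribution of inputs. A sharper count of the incomparable answers under this distribution appears in~\cite{FZGW}.

\begin{theorem}\label{thm:lower}
Let $1\le w<n$. Every Las Vegas algorithm that sorts all posets of width at most $w$ on $n$ elements makes, on some such poset, an expected number of queries that is at least
\[
n\log\frac{n}{ew}+\frac{(w-2)n}{16}.
\]
\end{theorem}

\begin{proof}
Give each element an independent uniform color from $\{1,\dots,w\}$, and independently rank all the elements by a uniform permutation. Declare $x\prec y$ if they have the same color and $x$ has the smaller rank. By fixing the algorithm's random choices, it suffices to consider a correct deterministic algorithm on this distribution. We count comparable and incomparable answers separately.

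Condition on the colors, and let the color classes have sizes $n_1,\dots,n_w$. A query between classes has a fixed answer, and a query within a class has two possible answers. The answers of the second kind form a prefix-free binary code for $\prod_i n_i!$ equally likely posets. Their expected number is thus at least $\sum_i\log n_i!\ge n\log\frac n{ew}$, by the inequality $k!\ge(k/e)^k$ and convexity.

Next fix an element $x$, and condition on the ranks and on the colors of all other elements. Suppose these elements use $K$ colors. If $x$ has one of these colors, say $c$, then the algorithm must compare $x$ with an element of color $c$. Otherwise $x$ could be moved within its chain without changing any answer. Let $\tau_c$ be the number of queries involving $x$ that precede the first such comparison. All of them are answered ``incomparable''.

The runs in which $x$ has color $c$ and color $c'\ne c$ coincide until $x$ is first compared with an element of one of these two colors. If that color is $c$, then $\tau_c<\tau_{c'}$. So the $K$ numbers $\tau_c$ are distinct, and their sum is at least $K(K-1)/2$.

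Since $n-1\ge w$, we have $\E[K]\ge w(1-1/e)\ge w/2$. By convexity, the expected number of incomparable answers involving $x$ is at least $\E[K(K-1)]/(2w)\ge(w-2)/8$. Sum over $x$, and divide by $2$ because each query involves two elements.
\end{proof}

Once $w$ exceeds an absolute constant, this bound is $n\log n+\Omega(wn)$. For smaller $w$, the classical bound $\log n!$ for total orders applies. In both cases Theorem~\ref{thm:main} is optimal in total complexity, and the coefficient of $n\log n$ in Theorems~\ref{thm:main} and~\ref{thm:det} cannot be reduced.

\section{Computing linear extensions, heights and chain decompositions}\label{sec:ext}

\subsection{Linear extensions}

The ternary Quicksort of~\cite{DKMRV} is already fast enough for the total complexity in Theorem~\ref{thm:main}. To obtain the coefficient $1$ in the query bound, we take as pivot the median of a large sample, a standard device for total orders (see~\cite{MR}).

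Let $m_0$ be a sufficiently large absolute constant. Procedure $\alg{Extend}(X)$ treats a set $X$ of size $m$ as follows. If $m<m_0$, it queries all pairs and lists the elements by increasing number of dominated elements. Otherwise it sets $h=\lceil m^{1/3}\rceil$ and $\delta=m^{-1/9}$, and repeats the following \emph{trial} until one succeeds.
\begin{itemize}
\item Make $2h+1$ independent uniform draws from $X$, and compare all pairs of draws.
\item Choose a draw $z$ that dominates at most $h$ draws and is dominated by at most $h$ draws. One exists: the middle draw, when the draws are listed in the order of a linear extension.
\item Compare $z$ with the rest of $X$, which splits into the sets $X_{\prec}$, $X_{\parallel}$ and $X_{\succ}$ of elements below, incomparable to, and above $z$.
\item The trial succeeds if $X_\prec$ and $X_\succ$ both have size at most $(\frac12+\delta)m$.
\end{itemize}
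The output is the concatenation of $\alg{Extend}(X_\prec)$, $z$, $\alg{Extend}(X_\parallel)$ and $\alg{Extend}(X_\succ)$.

\begin{theorem}\label{thm:ext}
$\alg{Extend}(P)$ returns a linear extension of $\po$. Its expected query complexity is $n\log n+O(wn)$, and its expected total complexity is $O(n(w+\log n))$.
\end{theorem}

\begin{proof}
By transitivity, no element of one of the four parts dominates an element of a later part. Correctness follows by induction.

Consider a trial with $m\ge m_0$. Condition on a particular draw being an element that dominates more than $(\frac12+\delta)m$ elements of $X$. By Hoeffding's inequality, it dominates at most $h$ of the other $2h$ draws with probability at most $e^{-4h\delta^2}\le e^{-4m^{1/9}}$. The same holds in the dual. So the trial fails with probability at most $2(2h+1)e^{-4m^{1/9}}$. We choose $m_0$ so that, for all $m\ge m_0$, this probability is at most $\delta$, and also $\delta\le1/4$ and $(2h+1)^2\le\delta m$. The trials of one call then make at most
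\[
\frac{(1+\delta)m}{1-\delta}\le(1+3\delta)m
\]
queries in expectation. Charge $1+3\delta$ to each element of $X$. Apart from the calls with $m<m_0$, which cost $O(n)$ in all, the expected number of queries is at most the expected total charge.

Fix an element $x$ and follow the calls that contain it. The pivots of the calls in which $x$ falls in $X_\parallel$ form an anti-chain together with $x$. So there are at most $w-1$ such calls, and at most one more in which $x$ is the pivot. These calls charge $x$ at most $2w$.

Let $m_1>\dots>m_k\ge m_0$ be the sizes of the remaining calls that charge $x$, and let $\delta_j=m_j^{-1/9}$. We have $m_{j+1}\le(\frac12+\delta_j)m_j\le\frac34m_j$. The $\delta_j$ thus increase at least geometrically and are at most $1/4$, so $\sum_j\delta_j=O(1)$. Moreover,
\[
1\le m_k\le n\prod_{j<k}\big(\tfrac12+\delta_j\big)\le n\,2^{-(k-1)}\,e^{2\sum_j\delta_j},
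\]
which gives $k\le\log n+O(1)$. The total charge to $x$ is therefore at most $\log n+2w+O(1)$ in every execution. The running time is within a constant factor of $n$ plus the number of queries.
\end{proof}

\subsection{Heights, selection and chain decompositions}

The generating graph of Theorem~\ref{thm:fromext} lets us apply graph algorithms to the poset. The $k$-\emph{selection} problem asks for the elements of height less than $k$. In~\cite{DKMRV}, heights are computed in expected time $O(wn\log n)$, and $k$-selection is solved in time $O(w^2n\log 2k)$ or in expected time $O(wn+\mathrm{poly}(k,w)\log n)$.

\begin{corollary}
The heights of all elements can be computed with expected total complexity $O(n(w+\log n))$. Given $w$, the $k$-selection problem can be solved with expected total complexity $O(n(w+\log k))$.
\end{corollary}

\begin{proof}
The height of $x$ is the number of arcs on a longest path ending at $x$ in the generating graph. All these lengths can be found in time $O(wn)$.

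For selection we use the reduction to sorting from~\cite{DKMRV}. Read the elements in batches of $wk$. After each batch, compute heights in the union of that batch and the elements kept so far, and keep only those of height less than $k$. At most $wk$ elements are kept, since elements of equal height form an anti-chain. There are $\lceil n/(wk)\rceil$ instances, each of size at most $\min(n,2wk)$. The expected time is $O(n(w+\log(wk)))=O(n(w+\log k))$.
\end{proof}

Finally, we can recover the form of output used in~\cite{DKMRV}. We need two results about an acyclic graph $(V,E)$ whose reachability order has width $w$. C\'aceres, Cairo, Mumey, Rizzi and Tomescu~\cite{CCMRT} find $w$ paths covering $V$ in time $O(w^2|V|+|E|)$. C\'aceres~\cite{Caceres}, using the flow algorithm of~\cite{CKLPPS}, finds a minimum chain decomposition in time $(|V|+|E|)^{1+o(1)}$ with high probability.

\begin{corollary}\label{cor:chains}
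After the algorithm of Theorem~\ref{thm:main} has been run, a minimum chain decomposition and its \alg{ChainMerge} table can be computed with no further queries. This takes time $O(w^2n)$, or alternatively time $(wn)^{1+o(1)}$ with high probability.
\end{corollary}

\begin{proof}
For the first bound, apply~\cite{CCMRT} to the generating graph, and keep each element in only one of the paths. For a fixed chain, the largest member dominated by each element is found by one pass over the $O(wn)$ arcs in topological order. The $w$ passes take time $O(w^2n)$.

For the second bound, apply~\cite{Caceres}. Then fill in the table by scanning each pair of chains in parallel, as in~\cite{DKMRV}. This needs $O(wn)$ comparisons, each of which we replace by a look-up in the \alg{Frontier} structure.
\end{proof}

We do not know how to remove the additional time in Corollary~\ref{cor:chains}. Doing so would give an $O(n^2)$-time algorithm for maximum matching in bipartite graphs on $n$ vertices, since that problem is minimum chain decomposition for posets with two levels.

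\end{document}
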